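\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,bbm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ind}[1]{\mathbbm{1}_{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}

\title{A short proof of the recursive relations for colored stochastic vertex models with U-turn boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zhong's recursive relations for colored stochastic vertex models with U-turn boundary. The proof starts from a two-term formula for the bulk weights. It needs one Yang-Baxter equation instead of three, and it uses neither fusion nor computer verification. The relation at the boundary is obtained by summing a geometric series.
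\end{abstract}

\section{Introduction}\label{Sect.1}

Solvable lattice models realize many special functions as partition functions, and turn local identities among vertex weights into functional equations (see e.g. \cite{Bax,BP,BW}). For the colored stochastic vertex models of \cite{BW,KMMO}, these equations are recursions governed by the Hecke algebra of type $A$. Reflecting boundaries lead to types $B$ and $C$ (e.g. \cite{BS,He,Z1}).

Zhong \cite{Z} introduced a colored higher spin model with U-turn boundary. The main result of that paper is a pair of recursive relations for its partition functions \cite[Theorems 3.2 and 3.3]{Z}. The proof given there is the only one we know of. It rests on three families of Yang-Baxter equations and a reflection equation, which are verified by a computer program together with fusion. The second relation also requires a recoloring of the last row, three auxiliary caps, and a further Yang-Baxter argument.

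In this paper, we prove both relations directly from the weights, without quoting any result. There are three simplifications.
\begin{itemize}
\item Every bulk weight is a difference of two monomials, attached to the gaps on either side of the outgoing color. This reduces the Yang-Baxter equation for two right-moving rows to one $3\times 3$ table, for any spin and any number of colors.
\item The same formula shows that a left-moving row is the inverse of a right-moving row. A double row is therefore conjugate to its cap, and the other two Yang-Baxter equations and their $R$ vertices are not needed.
\item The last double row carries a single path. Its weight is a geometric sum, which gives the second relation without any Yang-Baxter or reflection equation.
\end{itemize}

Section \ref{Sect.2} recalls the model and proves three local identities. Section \ref{Sect.3} states and proves the recursive relations, with the theorems numbered as in \cite{Z}.

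\subsection{Acknowledgement of earlier ideas}

The model and the three theorems are due to Zhong. The conjugation in the proof of Theorem \ref{Thm3.2} is a form of Sklyanin's construction of double-row operators \cite{Skl}. Proposition \ref{Inv} is a relation of the usual unitarity type, and Propositions \ref{YBE} and \ref{Ref} are versions of identities stated in \cite{Z}. That Hecke algebras produce solutions of the reflection equation is well known \cite{LM,IO}, and the present cap weights appear in this setting in \cite{He}. Expressing an exchange relation through the symmetry of two linear combinations is a device used in \cite{CMW}. Sums over all colors below a threshold are familiar from color merging and height function identities \cite{BW,BK}. An explicit one-path formula, for the uncolored six-vertex model with reflecting end, appears in \cite[Proposition 3.2]{Mot}. Our contribution is the two-term form of the weights, the resulting proofs of Propositions \ref{Inv} and \ref{YBE}, and the short route from these ideas to the theorems.

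\section{The vertex model and its local identities}\label{Sect.2}

We define the model in Section \ref{Sect.2.1}, pass to operators in Section \ref{Sect.2.2}, and prove the local identities in Section \ref{Sect.2.3}. Let $n,L$ be positive integers. We treat $q^{1/2},s,t,\nu$ and $\bm{x}=(x_1,\dots,x_n)$ as indeterminates. All identities are between rational functions, so they hold for all complex values at which both sides are defined.

\subsection{The model}\label{Sect.2.1}

The colors are $1<\cdots<n<0<\ov{n}<\cdots<\ov{1}$. We write $[n]=\{1,\dots,n\}$, so that $a<0$ means $a\in[n]$. The bar is the order-reversing involution of the colors, with $\ov{0}=0$. The group $B_n$ consists of the permutations of the nonzero colors that commute with the bar.

The lattice has rows $1,\dots,2n$, counted from the top, and columns $1,\dots,L$, counted from the right. A horizontal edge carries a color. A vertical edge carries a vector $\bm{I}\in\mathbb{N}^{2n}$ indexed by the nonzero colors. Let $\bm{e}_a$ be the unit vectors, let $\bm{e}_0=0$, and let $\bm{I}_{<\ell}$, $\bm{I}_{\leq\ell}$, etc. be the indicated sums of entries of $\bm{I}$.

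Even rows consist of $\Gamma$ vertices and are traversed rightward. Odd rows consist of $\Delta$ vertices and are traversed leftward. A vertex receives a horizontal color $j$ and a vector $\bm{I}$ from below, and emits a horizontal color $\ell$ and the vector $\bm{I}+\bm{e}_j-\bm{e}_\ell$ upward. At spectral parameter $x$, its weight is denoted by $\mathcal{L}_x(\bm{I};j,\ell)$ for type $\Gamma$ and by $\mathcal{M}_x(\bm{I};j,\ell)$ for type $\Delta$.

A \emph{cut} is one of the $2n+2$ gaps in the ordered list of colors, the two ends included. Cuts and colors are compared by their positions in the list. Let $\ell^-$ and $\ell^+$ be the cuts just below and just above the color $\ell$. Set $\varepsilon(\ell,\ell^-)=1$, $\varepsilon(\ell,\ell^+)=-1$, and $\varepsilon(\ell,k)=0$ for all other cuts $k$. Put
\[
p_k(\bm{I}):=q^{-\bm{I}_{<k}}\quad\text{if }k<0,\qquad\qquad p_k(\bm{I}):=s^2q^{\bm{I}_{>k}}\quad\text{if }k>0.
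\]
The weights are the two-term sums
\begin{equation}\label{weights}
\begin{aligned}
(1-sx)\,\mathcal{L}_x(\bm{I};j,\ell)&=\sum_k\varepsilon(\ell,k)\,(x/s)^{\ind{j<k}}\,p_k(\bm{I}),\\
(1-sx)\,\mathcal{M}_x(\bm{I};j,\ell)&=-\sum_k\varepsilon(\ell,k)\,(x/s)^{\ind{j>k}}\,s^2/p_k(\bm{I}).
\end{aligned}
\end{equation}
For $\ell<0$, $\ell=0$ and $\ell>0$, the pair $(p_{\ell^-},p_{\ell^+})$ is respectively
\[
(q^{-\bm{I}_{<\ell}},\,q^{-\bm{I}_{\leq\ell}}),\qquad (q^{-\bm{I}_{<0}},\,s^2q^{\bm{I}_{>0}}),\qquad (s^2q^{\bm{I}_{\geq\ell}},\,s^2q^{\bm{I}_{>\ell}}).
\]
Substituting these values in \eqref{weights} gives exactly the entries of \cite[Tables 1 and 2]{Z}.

Rows $2i$ and $2i-1$ have spectral parameter $x_i$. On the right, a cap with the same parameter leads from the former to the latter. A cap with parameter $x$ transmits the color $0$ with weight $1$. It changes a color $a\neq 0$ to $\ov{a}$ with weight $t^{\ind{a<0}}\phi(q^{-1/2}x^{-1})$, and keeps it with one minus that weight, where
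\[
\phi(w):=\frac{1-w^2}{(1-\nu tw)(1+\nu^{-1}w)}.
\]

Let $\sigma\in B_n$ and $\mu\in\{\pm1,\dots,\pm L\}^n$. The left end of row $2i$ has color $\sigma(i)$, and the left end of row $2i-1$ has color $0$. The bottom edges are empty, and the top edge of column $r$ carries $\sum_i(\ind{\mu_i=r}\bm{e}_i+\ind{\mu_i=-r}\bm{e}_{\ov{i}})$. The partition function $f^\sigma_\mu(\bm{x})$ is the sum, over all states with this boundary, of the product of the weights. In a state, the nonzero colors form $n$ paths running from the left boundary to the top.

We record two consequences of the definitions. First, for all colors $a,c$ and all cuts $k$,
\begin{equation}\label{shift}
p_k(\bm{I}+\bm{e}_a-\bm{e}_c)=q^{\ind{c<k}-\ind{a<k}}\,p_k(\bm{I}).
\end{equation}
Second, sums of \eqref{weights} over $\ell$ telescope, and $p_k$ equals $1$ at the lowest cut and $s^2$ at the highest. Summing over all $\ell$ shows that the weights with a given input add up to $1$. Summing over $\ell<k$, respectively $\ell>k$, then gives
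\begin{equation}\label{tele}
\begin{aligned}
\sum_\ell\mathcal{L}_x(\bm{I};j,\ell)\,(sx)^{\ind{\ell<k}}&=(x/s)^{\ind{j<k}}\,p_k(\bm{I}),\\
\sum_\ell\mathcal{M}_x(\bm{I};j,\ell)\,(sx)^{\ind{\ell>k}}&=(x/s)^{\ind{j>k}}\,s^2/p_k(\bm{I}).
\end{aligned}
\end{equation}
From now on we allow $\bm{I}\in\mathbb{Z}^{2n}$. This does not change $f_\mu^\sigma$, because \eqref{weights} vanishes when $\ell\notin\{0,j\}$ and $I_\ell=0$.

\subsection{The row operators and the $R$ matrix}\label{Sect.2.2}

Consider functions $g(a,b,\mathcal{I})$ of two colors $a,b$ and a list $\mathcal{I}\in(\mathbb{Z}^{2n})^L$ of column vectors. Their values are rational functions of two variables $x,y$ and of the remaining parameters. We omit $\mathcal{I}$ when it does not change, and write $g[z,w]$ for the result of substituting $(z,w)$ for $(x,y)$. We put
\[
x':=\frac{1}{qx},\qquad y':=\frac{1}{qy},\qquad u:=\frac{x}{s},\qquad v:=\frac{y}{s}.
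\]

A piece of the lattice defines an operator $\mathsf{X}$ by $(\mathsf{X}g)(\text{input})=\sum_{\text{output}}\text{weight}\cdot g(\text{output})$. Products of operators are thus read from left to right in the order of travel. Let $\sL_{h,r}(x)$ and $\sM_{h,r}(x)$ be the operators of a $\Gamma$ vertex and of a $\Delta$ vertex acting on the $h$th color ($h=1,2$) and the $r$th column. Define also
\begin{align*}
(\sA g)(a,b)&:=g(a,b)+q^{\ind{a>b}}\big(g(b,a)-g(a,b)\big), & \sR(z)&:=1+\frac{1-z}{1-qz}(\sA-1),\\
(\sB g)(a,b)&:=g(a,b)+t^{\ind{a<0}}\big(g(\ov{a},b)-g(a,b)\big), & \sK(x)&:=1+\phi(q^{-1/2}x^{-1})(\sB-1).
\end{align*}
Then $\sK(x)$ is the cap acting on the first color. The two kinds of rows and the double row are
\[
\Gamma_h(x):=\sL_{h,L}(x)\cdots\sL_{h,1}(x),\qquad \Delta_1(x):=\sM_{1,1}(x)\cdots\sM_{1,L}(x),\qquad \sU(x):=\Gamma_1(x)\sK(x)\Delta_1(x).
\]
We need two more operators, which also act on the variables:
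\[
\sS g:=\sR(x/y)\,g[y,x],\qquad\qquad \Theta g:=\sK(x)\,g[x',y].
\]

The operator $\sS$ is simple in suitable coordinates. To a pair $(G,H)$ of rational functions we attach
\[
\Sigma:=qG+H,\qquad \Pi:=vG+uH,
\]
and we call the pair \emph{balanced} if $\Sigma$ and $\Pi$ are symmetric in $x,y$. We call $g$ balanced if $(g(a,b),g(b,a))$ is balanced for all $a\leq b$ and all $\mathcal{I}$. For $a=b$, this says that $g(a,a)$ is symmetric.

The values $g(a,a)$, together with $\Sigma$ and $\Pi$ for the pairs $(G,H)=(g(a,b),g(b,a))$ with $a<b$, are linear coordinates for $g$. On such a pair, $\sR(x/y)$ acts by
\[
(G,H)\longmapsto (G,H)+\frac{v-u}{v-qu}(H-G)\cdot(1,-q),
\]
and the image has coordinates $qG+H$ and $uG+vH$. Hence $\sS$ just interchanges $x$ and $y$ in every coordinate. In particular, $g$ is balanced if and only if $\sS g=g$.

\subsection{The inversion relation, the Yang-Baxter equation and the reflection equation}\label{Sect.2.3}

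\begin{proposition}[Inversion relation]\label{Inv}
The operators $\Gamma_h(x)$ are invertible, and $\Delta_1(x)=\Gamma_1(x')^{-1}$.
\end{proposition}

\begin{proof}
Since $x''=x$, it suffices to show that $\sM_{h,r}(x')$ is the inverse of $\sL_{h,r}(x)$. A vertex conserves $\bm{J}=\bm{I}+\bm{e}_j$, and for fixed $\bm{J}$ both operators are square matrices indexed by colors. By \eqref{shift}, $p_k(\bm{J}-\bm{e}_j)=\pi_kq^{\ind{j<k}}$ with $\pi_k$ independent of $j$. Consider the vectors
\[
V_k(j):=(sx)^{\ind{j<k}},\qquad W_k(j):=(qx/s)^{\ind{j<k}}=(qx/s)\,(sx')^{\ind{j>k}}.
\]
The identities \eqref{tele} say that $\sL_{h,r}(x)V_k=\pi_kW_k$ and $\sM_{h,r}(x')W_k=\pi_k^{-1}V_k$. The $V_k$ span, because $V_{\ell^+}-V_{\ell^-}$ is a nonzero multiple of the unit vector at $\ell$.
\end{proof}

\begin{proposition}[Yang-Baxter equation]\label{YBE}
The operator $\sP:=\Gamma_1(x)\Gamma_2(y)$ commutes with $\sS$.
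\end{proposition}

\begin{proof}
Working in the coordinates above, we can write any function as $g_0+xg_1$ with $g_0,g_1$ balanced, and $\sS$ sends it to $g_0+yg_1$. So it is enough to show that $\sP$ preserves balanced functions. As $\sL_{1,r}$ commutes with $\sL_{2,r'}$ for $r\neq r'$, the operator $\sP$ is the product of the operators $\sL_{1,r}(x)\sL_{2,r}(y)$. We may therefore consider a single column $r$.

Let $g$ be balanced. Fix $\mathcal{I}$, with $r$th entry $\bm{I}$, and fix the unordered pair $\{a,b\}$ of input colors. Write $g(c,d)$ for the value of $g$ at the output colors $c,d$, with $r$th column vector $\bm{I}+\bm{e}_a+\bm{e}_b-\bm{e}_c-\bm{e}_d$. This vector is symmetric in $a,b$ and in $c,d$. Thus the notation does not depend on the order of $a,b$, and $(g(c,d),g(d,c))$ is balanced for $c\leq d$. By \eqref{weights} and \eqref{shift},
\[
(1-sx)(1-sy)\,\big(\sL_{1,r}(x)\sL_{2,r}(y)g\big)(a,b,\mathcal{I})=\sum_{k,m}p_k(\bm{I})p_m(\bm{I})\,g_{km}\,\omega_{km}(a,b),
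\]
where $k,m$ run over the cuts and
\[
g_{km}:=\sum_{c,d}\varepsilon(c,k)\varepsilon(d,m)\,q^{\ind{c<m}}g(c,d),\qquad \omega_{km}(a,b):=u^{\ind{a<k}}\,q^{-\ind{a<m}}\,v^{\ind{b<m}}.
\]
We show that each unordered pair of cuts makes a balanced contribution.

Let $k<m$. If $c$ is adjacent to $k$ and $d$ is adjacent to $m$, then $c\leq d$, $c<m$ and $d>k$. Hence $(g_{km},g_{mk})=(qG,H)$, where
\[
(G,H)=\sum_{c,d}\varepsilon(c,k)\varepsilon(d,m)\,\big(g(c,d),g(d,c)\big)
\]
is balanced. Let $\Sigma,\Pi$ be its coordinates. The two cuts divide the colors into low, middle and high ones, and $X:=qG\,\omega_{km}+H\,\omega_{mk}$ takes the following values:
\[
\begin{array}{c|ccc}
X(a,b) & b\text{ low} & b\text{ middle} & b\text{ high}\\ \hline
a\text{ low} & uv\Sigma/q & u(vG+H/q) & u\Sigma/q\\
a\text{ middle} & v(G+uH) & \Pi & G+uH\\
a\text{ high} & v\Sigma & qvG+H & \Sigma
\end{array}
\]
The diagonal entries are symmetric in $x,y$. In the cases (low, middle), (low, high) and (middle, high), the pair $(X(a,b),X(b,a))$ has coordinates
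\[
\big(uv\Sigma+\Pi,\ uv(\Pi+\Sigma/q)\big),\qquad \big((u+v)\Sigma,\ (1+1/q)uv\Sigma\big),\qquad \big(\Sigma+q\Pi,\ \Pi+uv\Sigma\big).
\]
These are symmetric too, so $X$ is balanced.

Let $k=m$, and let $c<d$ be the colors adjacent to $k$. Then
\[
g_{kk}=qg(c,c)+g(d,d)-\big(qg(c,d)+g(d,c)\big)
\]
is symmetric; at an end cut, only one of the first two terms is present. The function $(1+q)\omega_{kk}$ is balanced, since it is given by the table with $G=H=1$ and no middle colors.
\end{proof}

\begin{proposition}[Reflection equation]\label{Ref}
The operator $\Theta\sS\Theta$ commutes with $\sS$.
\end{proposition}

\begin{proof}
View $\sA$ and $\sB$ as matrices indexed by pairs of colors. Their nontrivial blocks are $\left(\begin{smallmatrix}0&1\\ q&1-q\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\ t&1-t\end{smallmatrix}\right)$, so
\begin{equation}\label{quad}
\sA^2=(1-q)\sA+q,\qquad \sB^2=(1-t)\sB+t.
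\end{equation}
We first show that $\sD:=\sA\sB\sA\sB-\sB\sA\sB\sA$ is zero. By \eqref{quad}, $\sA\sD=\sD(1-q-\sA)$ and $\sB\sD=\sD(1-t-\sB)$. Hence the space of row vectors killed by $\sD$ is stable under right multiplication by $\sA$ and $\sB$. For $0\leq a\leq b$, right multiplication moves the unit row vectors as follows:
\begin{gather*}
(a,b)\xrightarrow{\sA}(b,a)\xrightarrow{\sB}(\ov{b},a)\xrightarrow{\sA}(a,\ov{b})\xrightarrow{\sB}(\ov{a},\ov{b}),\\
(a,b)\xrightarrow{\sB}(\ov{a},b)\xrightarrow{\sA}(b,\ov{a})\xrightarrow{\sB}(\ov{b},\ov{a})\xrightarrow{\sA}(\ov{a},\ov{b}).
\end{gather*}
So $\sD$ kills $(a,b)$, and therefore every vector in these chains. Every pair of colors occurs in such a chain, whence $\sD=0$.

Put $z=1/(qxy)$. Both $\sS\Theta\sS\Theta g$ and $\Theta\sS\Theta\sS g$ are obtained by applying a matrix to $g[x',y']$, and we must show that the two matrices agree:
\begin{equation}\label{RE}
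\sR(x/y)\,\sK(y)\,\sR(z)\,\sK(x)=\sK(x)\,\sR(z)\,\sK(y)\,\sR(x/y).
\end{equation}
Let $\xi=q^{-1/2}x^{-1}$, $\eta=q^{-1/2}y^{-1}$ and $\kappa=\nu^{-1}-\nu t$. Up to scalars, the four factors on the left are $\sA+\alpha$, $\sB+\beta$, $\sA+\gamma$, $\sB+\delta$, where
\[
\alpha=\frac{(1-q)\eta}{\xi-\eta},\qquad \beta=\frac{\eta(\kappa+(1-t)\eta)}{1-\eta^2},\qquad \gamma=\frac{(1-q)\xi\eta}{1-\xi\eta},\qquad \delta=\frac{\xi(\kappa+(1-t)\xi)}{1-\xi^2}.
\]
Expand their product using \eqref{quad}, and subtract the reversed product. The palindromic words cancel, and so do the words of length four. What remains is $\sA\sB-\sB\sA$ times
\[
\beta(\gamma+\alpha+1-q)+\delta(\gamma-\alpha)+(1-t)\gamma .
\]
The triple $(\gamma+\alpha+1-q,\ \gamma-\alpha,\ \gamma)$ is proportional to $\big(\xi(1-\eta^2),\ -\eta(1-\xi^2),\ \xi\eta(\xi-\eta)\big)$. So this coefficient is a multiple of
\[
(\kappa+(1-t)\eta)-(\kappa+(1-t)\xi)+(1-t)(\xi-\eta)=0,
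\]
which proves \eqref{RE}.
\end{proof}

\section{The recursive relations}\label{Sect.3}

We first treat the initial value of the recursion, and then the two relations.

\subsection{The partition function in the frozen case}\label{Sect.3.1}

The next theorem is not used later. We include it for completeness, and the argument is that of \cite{Z}.

\begin{theorem}\label{Thm3.1}
Suppose that $\mu_1\leq\cdots\leq\mu_n\leq -1$, and let $m_r$ be the number of $i$ with $\mu_i=-r$. Then
\[
f^{Id}_\mu(\bm{x})=\prod_{i=1}^n\bigg(t\phi(q^{-1/2}x_i^{-1})\Big(\frac{s-x_i}{s(1-sx_i)}\Big)^{L-\mu_i-1}\frac{-sx_i}{1-sx_i}\bigg)\prod_{r=1}^L\prod_{m=0}^{m_r-1}(1-s^{-2}q^{-m}).
\]
\end{theorem}

\begin{proof}
Every path changes color, so it passes through a cap. A cap holds at most one path, and path $i$ can reach only the top $i$ caps. Hence path $i$ uses cap $i$ and fills row $2i$, and afterwards it can move only up or left. By induction on $i$, it turns up in column $|\mu_i|$ and goes straight to the top, since the free horizontal edges above row $2i-1$ all lie to the left of that column. So there is only one state.

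In rows $2i$ and $2i-1$, the paths crossed by path $i$ have colors strictly between $0$ and $\ov{i}$. By \eqref{weights}, each of its $L-\mu_i-1$ horizontal passages has weight $\frac{s-x_i}{s(1-sx_i)}$. Its turn has weight $\frac{-sx_i}{1-sx_i}(1-s^{-2}q^{-m})$, where $m=|\{j>i:\mu_j=\mu_i\}|$. The cap contributes $t\phi(q^{-1/2}x_i^{-1})$, and the other vertices of these two rows are empty.
\end{proof}

\subsection{The two relations and their proofs}\label{Sect.3.2}

For $i<n$, let $s_i\in B_n$ interchange $i$ and $i+1$, and let it act on $\bm{x}$ by interchanging $x_i$ and $x_{i+1}$. Let $s_n\in B_n$ interchange $n$ and $\ov{n}$, and let it act on $\bm{x}$ by inverting $x_n$. In both theorems $\mu$ is arbitrary.

\begin{theorem}\label{Thm3.2}
If $1\leq i<n$ and $\sigma(i)<\sigma(i+1)$, then
\[
q^{1+\ind{\sigma(i+1)\in[n]}}f_\mu^{\sigma s_i}(\bm{x})=q^{\ind{\sigma(i)\in[n]}}\Big(\frac{(q-1)x_{i+1}}{x_{i+1}-x_i}f_\mu^\sigma(\bm{x})+\frac{x_{i+1}-qx_i}{x_{i+1}-x_i}f_\mu^\sigma(s_i\bm{x})\Big).
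\]
\end{theorem}

\begin{theorem}\label{Thm3.3}
Put
\[
\rho:=\frac{s-x_n}{1-sx_n},\qquad C:=\frac{(\sqrt{q}-\nu tx_n)(\sqrt{q}+\nu^{-1}x_n)}{1-x_n^2}.
\]
If $\sigma(n)\in[n]$, then
\[
qs^{-2L}\rho^{-L}f_\mu^{\sigma s_n}(\bm{x})=\frac{C}{t}\Big(\frac{1-qx_n^2}{x_n^2-q}\,\rho^Lf_\mu^\sigma(s_n\bm{x})-\rho^{-L}f_\mu^\sigma(\bm{x})\Big)+\rho^{-L}f_\mu^\sigma(\bm{x}).
\]
\end{theorem}

After the change of normalization given in \cite[Section 3.2]{Z}, the right-hand sides become the action of the generators $T_1,\dots,T_n$ in the Noumi representation. We turn to the proofs.

\begin{proof}[Proof of Theorem \ref{Thm3.2}]
Take $x=x_{i+1}$ and $y=x_i$, and let $\widehat\Theta:=\sP\Theta\sP^{-1}$. The operator $\Gamma_2(y)$ involves neither $x$ nor the first color, so it commutes with $\Theta$. By Proposition \ref{Inv},
\[
\widehat\Theta g=\Gamma_1(x)\,\sK(x)\,\Gamma_1(x')^{-1}g[x',y]=\sU(x)\,g[x',y].
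\]
By Propositions \ref{YBE} and \ref{Ref}, the operator $\widehat\Theta\sS\widehat\Theta=\sP\,\Theta\sS\Theta\,\sP^{-1}$ commutes with $\sS$. It therefore preserves balanced functions.

Let $Z(\mathcal{I})$ be the partition function of the top $2i-2$ rows with bottom boundary $\mathcal{I}$. For $i=1$, this is the indicator of the top boundary condition. The function $g_0(a,b,\mathcal{I}):=\ind{a=b=0}\,Z(\mathcal{I})$ does not depend on $x,y$ and is balanced. Hence
\[
g:=\widehat\Theta\sS\widehat\Theta g_0=\sU(x)\,\sR(z)\,\sU(y)\,g_0,\qquad z=\frac{1}{qxy},
\]
is balanced.

Let $b\neq0$. The function $\sU(y)g_0$ vanishes unless the second color is $0$, so
\[
\big(\sR(z)\sU(y)g_0\big)(c,b)=\ind{c=0}\,\frac{1-z}{1-qz}\,q^{\ind{b\in[n]}}\,\big(\sU(y)g_0\big)(b,0).
\]
Thus $g(a,b,\mathcal{I})$ is $\frac{1-z}{1-qz}q^{\ind{b\in[n]}}$ times the partition function of the top $2i+2$ rows with bottom boundary $\mathcal{I}$, in which $a$ enters row $2i+2$ and $b$ enters row $2i$.

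Now divide by the symmetric factor $\frac{1-z}{1-qz}$, and sum over $\mathcal{I}$ against the partition function of the remaining rows, which does not involve $x,y$. Taking $a=\sigma(i)<b=\sigma(i+1)$, we find that
\[
(G,H):=\big(q^{\ind{\sigma(i+1)\in[n]}}f_\mu^{\sigma s_i}(\bm{x}),\ q^{\ind{\sigma(i)\in[n]}}f_\mu^\sigma(\bm{x})\big)
\]
is balanced. This means that
\[
qG+H=qG[y,x]+H[y,x],\qquad yG+xH=xG[y,x]+yH[y,x].
\]
Eliminating $G[y,x]$ gives $q(x-y)G=(q-1)xH+(x-qy)H[y,x]$, which is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3.3}]
Write $x=x_n$ and $R=\sigma(n)$, and let $h^\vee$ denote $h$ with $x$ replaced by $x^{-1}$. Put $\chi:=(1-qx^2)/(1-x^2)$. From the definitions,
\begin{equation}\label{scalars}
\rho^\vee=\rho^{-1},\qquad 1-\rho^2=\frac{(1-s^2)(1-x^2)}{(1-sx)^2},\qquad \phi(q^{-1/2}x^{-1})=\frac{\chi}{C^\vee},\qquad C+C^\vee=q+t.
\end{equation}

The last two rows contain a single path, which enters with color $a=R$ for $\sigma$ and $a=\ov{R}$ for $\sigma s_n$. Set $(d_R,\chi_R):=(s^{-1},\chi)$ and $(d_{\ov{R}},\chi_{\ov{R}}):=(s,\chi/q)$. By \eqref{weights}, a lone path of color $a$ passes horizontally through a $\Gamma$ vertex with weight $\rho d_a$, and through a $\Delta$ vertex with weight $\rho/d_a$. It turns up with the complementary weights. If it enters a $\Delta$ vertex from below, it turns left with weight $\frac{(q-1)sx}{1-sx}$ for $a=R$, and $\frac{1-q^{-1}}{1-sx}$ for $a=\ov{R}$. In both cases, turning up and then left within one column has total weight $(1-\rho^2)(1-\chi_a)$.

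We compute the total weight, divided by $(\rho d_a)^L$, with which the path leaves these two rows in column $r$ with color $e\in\{R,\ov{R}\}$. Let $\psi_{e,r}:=(\rho/d_e)^{r-1}(1-\rho/d_e)$, and let $K_{ae}$ be the cap weight for $a\to e$. There are three kinds of routes, of which the last two require $e=a$.
\begin{itemize}
\item The route through the cap contributes $K_{ae}\psi_{e,r}$.
\item The routes that turn back in a column $j<r$ contribute
\[
(1-\chi_a)(1-\rho^2)\sum_{j=1}^{r-1}\rho^{-2j}\,\psi_{a,r}=(1-\chi_a)(\rho^{2-2r}-1)\,\psi_{a,r}.
\]
\item The route that turns up in column $r$ and goes straight on contributes
\[
(\rho d_a)^{-r}\big(1-\rho d_a-(1-\rho^2)(1-\chi_a)\big).
\]
\end{itemize}
Since $\rho^{2-2r}\psi_{a,r}=(\rho d_a)^{-r}(\rho d_a-\rho^2)$ and $\psi_{a,r}^\vee=-(\rho d_a)^{-r}(1-\rho d_a)$, the sum is
\begin{equation}\label{onepath}
(K_{ae}-\ind{e=a})\,\psi_{e,r}+\ind{e=a}\,\chi_a\,(\psi_{a,r}-\psi_{a,r}^\vee).
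\end{equation}

Let $Z_{e,r}$ be the partition function of the top $2n-2$ rows when one path, of color $e$, enters them from below in column $r$. For $n=1$, this is the indicator of the top boundary condition. It does not involve $x$, and it is the same for $\sigma$ and $\sigma s_n$. Put $\Psi_e:=\sum_r\psi_{e,r}Z_{e,r}$ and $D:=\Psi_R-\Psi_{\ov{R}}$. By \eqref{scalars} and \eqref{onepath},
\[
f_\mu^\sigma(\bm{x})=(\rho/s)^L\chi\,Y,\qquad f_\mu^{\sigma s_n}(\bm{x})=(s\rho)^L\chi\,\widetilde{Y},
\]
where
\[
Y:=-\frac{tD}{C^\vee}+\Psi_R-\Psi_R^\vee,\qquad \widetilde{Y}:=\frac{D}{C^\vee}+\frac{\Psi_{\ov{R}}-\Psi_{\ov{R}}^\vee}{q}.
\]
Now $Y+Y^\vee=-t(D/C^\vee+D^\vee/C)$ and $C-t=q-C^\vee$. Therefore
\[
Y-\frac{C}{t}(Y+Y^\vee)=\frac{qD}{C^\vee}-D+D^\vee+\Psi_R-\Psi_R^\vee=q\widetilde{Y}.
\]
Multiplying by $s^{-L}\chi$ and using $-\chi/\chi^\vee=(1-qx^2)/(x^2-q)$ gives the theorem.
\end{proof}

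\end{document}
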